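\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{comment}[thm]{Comment}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\map}{\dashrightarrow}
\newcommand{\simq}{\sim_{\Q}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Untwisting without equidimensionality]{Untwisting Abelian fiber spaces\\ whose fiber dimension jumps}
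\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Koll\'ar's untwisting theorem over $\C$ without assuming equidimensionality or local projectivity, turn it into a necessary and sufficient criterion, and extend it to K\"ahler families of tori. Equidimensionality cannot be dropped for log canonical singularities, nor in odd characteristic.
\end{abstract}

\maketitle

Koll\'ar \cite{k-tw} found an analog of the relative Jacobian for Abelian fiber spaces with relatively trivial canonical class: a cohomology class of degree 1 on the fibers determines a Tate--Shafarevich twist with a rational section. His proof needs the morphism to be locally projective and equidimensional. He singles out the latter as the one serious restriction, and suggests that both might be unnecessary \cite[38]{k-tw}. We remove both over $\C$, and give examples that show the limits of the result.

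\begin{defn}[Abelian fiber spaces and twists]\label{afs.defn}
The base field is $\C$, except in (\ref{charp.exmp}). In the {\it algebraic case} we use separated algebraic spaces of finite type and \'etale covers. In the {\it analytic case} we use complex spaces and Euclidean covers, and `rational' means meromorphic.

An {\it Abelian fiber space} is a proper morphism $\pi:X\to Z$ of normal, irreducible spaces with $\pi_*\cO_X=\cO_Z$, for which there is a smooth, dense, Zariski open $Z^\circ\subset Z$ over which $\pi$ is smooth and the fibers are Abelian torsors. Their dimension is denoted by $d$. The other fibers may have larger dimension. The {\it degree} of a cohomology class in $H^{2d}$ is its value on a general fiber.

A {\it twist} of $\pi$ is obtained by regluing the $X_{U_i}$, for a cover $\{U_i\}$ of $Z$, using a cocycle of relative automorphisms. Following \cite[24]{k-tw}, a {\it translation-automorphism} is one that lies in $\mathbf{Aut}^\circ(X_z)$ on every fiber $X_z$, and in the identity component of the N\'eron model at the codimension 1 points of the base. Regluing by these gives the {\it translation-twists.}
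\end{defn}

We start with the simplest form of the result. The full version is Theorem~\ref{main.v2}, and the K\"ahler case is (\ref{kahler.thm}).

\begin{thm}[Untwisting]\label{main.thm}
Let $\pi:X\to Z$ be an algebraic Abelian fiber space such that $X$ is log terminal and $K_X$ is numerically $\pi$-trivial. Then every $\eta\in H^0(Z,R^{2d}\pi_*\Z_X)$ of degree 1 canonically determines a translation-twist
$$
\pi_\eta:\T_\eta(X/Z)\to Z\quad\mbox{with a rational section}\quad s_\eta:Z\map \T_\eta(X/Z).
$$
It is compatible with smooth base change. If $\pi$ is equidimensional and locally projective, it is the twist constructed in \cite{k-tw}.
\end{thm}

By minimal model theory, every algebraic Abelian fiber space is birational to one satisfying these conditions on $X$; see \cite[3 and 38]{k-tw}. We also allow $\pi$-exceptional divisors.

For singular $X$, the existence of $\eta$ is not necessary \cite[9]{k-tw}. We get an exact criterion by moving $\eta$ to a resolution, and using the automorphisms considered in \cite{ar, bai}.

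\begin{defn}[Flows]\label{flow.defn}
A holomorphic vector field on $X_U$ is {\it vertical} if it kills the functions coming from $U$. Since $\pi$ is proper, it integrates to a holomorphic action of $\C$ on $X_U$ over $U$ \cite{kaup}. A {\it flow-automorphism} is an automorphism that is, Euclidean locally on the base, the time 1 map of such an action. Regluing by these gives the {\it flow-twists.}
\end{defn}

\begin{assumption}\label{assum}
Let $\pi:X\to Z$ be an Abelian fiber space with the following properties.
\begin{enumerate}
\item Either $\pi$ is algebraic, or it is analytic and, locally on $Z$, bimeromorphic to a projective morphism.
\item Every $z\in Z$ has a Euclidean neighborhood $U$ and a $\Q$-divisor $\Delta\geq 0$ on $X_U$ such that $(X_U,\Delta)$ is klt and $K_{X_U}+\Delta\simq 0$.
\end{enumerate}
By (\ref{cy.lem}), the hypotheses of Theorem~\ref{main.thm} imply these.
\end{assumption}

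\begin{thm}\label{main.v2}
Let $\pi:X\to Z$ satisfy Assumption~\ref{assum}. Let $p:Y\to X$ be any resolution and set $\rho:=\pi\circ p$.
\begin{enumerate}
\item Every $\eta\in H^0(Z,R^{2d}\rho_*\Z_Y)$ of degree 1 canonically determines a flow-twist $\T_\eta(X/Z)$ with a rational section $s_\eta$. This is compatible with smooth base change.
\item Conversely, every flow-twist of $X$ with a rational section is isomorphic to $\bigl(\T_\eta(X/Z),s_\eta\bigr)$ for some such $\eta$.
\item Flow-automorphisms are translation-automorphisms. The two notions coincide if $R^{2d}\pi_*\Z_X$ has a section of degree 1 near every point of $Z$.
\end{enumerate}
\end{thm}

If $\dim X_z=d$, then $d$ general equations cut out a multisection near $z$, and \cite{k-tw} obtains rational sections as sums of these. This fails if $\dim X_z>d$, so even the local existence of rational sections needs a different idea. We show that it is a topological question, which can be tested on curves. Let $\D$ be the unit disc and $\D^*$ the punctured disc.

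\begin{thm}[Homotopy principle]\label{oka.thm}
Let $\pi:X\to Z$ satisfy Assumption~\ref{assum}. Let $U\subset Z$ be Euclidean open, $U^\circ\subset U\cap Z^\circ$ a dense, Zariski open subset of $U$, and $\sigma$ a continuous section of $\pi$ over $U^\circ$. The following are equivalent.
\begin{enumerate}
\item For every $z\in U$, $\sigma$ is homotopic to a rational section over $U_1\cap U^\circ$, for some Euclidean neighborhood $U_1$ of $z$. (In the algebraic case, the section is defined over an \'etale neighborhood of $z$.)
\item For every holomorphic $\gamma:\D\to U$ with $\gamma(\D^*)\subset U^\circ$, the section $\gamma^*\sigma$ is homotopic, near $0$, to one that is meromorphic at $0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{prim.cor}
In the setting of Theorem~\ref{main.v2}, $\pi$ has a rational section near $z$ iff the class of a nearby general fiber is primitive in $H_{2d}(Y_z,\Z)/(\mbox{torsion})$.
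\end{cor}

\begin{say}[Plan of the proof]\label{plan}
As in \cite[5]{k-tw}, we attach to $\eta$ a class of local rational sections, any two of which differ by an automorphism, and then patch. We find the class in a different way.

(\ref{plan}.1) {\it Topology.} Near $z\in Z$, the class $\eta$ determines a homotopy class of continuous sections over $Z^\circ$ (\ref{top.say}). We use the rational sections that lie in it. This also gives an a priori description of $\T_\eta(X/Z)$, see (\ref{main.pf}.1).

(\ref{plan}.2) {\it Uniqueness.} Two homotopic rational sections differ by $\exp v$, where $v$ is a vertical vector field over $Z^\circ$. We show that its Hodge norm is bounded. Since the Calabi--Yau volume form has locally finite mass, $v$ is $L^2$, so it extends to $X$ (\ref{uniq.thm}).

(\ref{plan}.3) {\it Existence.} Up to a multiple, the homotopy class is given by an element of intersection cohomology, hence by a class in $H^2(Y,\Q)$. This comes from a line bundle, since $R^2\rho_*\cO_Y$ is torsion free. The line bundle gives a multiple of the required section, and the homotopy allows us to divide.
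\end{say}

\begin{comment}[Sharpness]\label{sharp}
The scheme-theoretic version \cite[40]{k-tw} holds in any characteristic, and needs log terminal (or terminal) singularities only over the codimension $\leq 1$ points of $Z$. In it $\eta$ is a {\it numerical section:} an integer-valued linear function on vertical $d$-cycles that is Galois invariant, constant in families, and 1 on general fibers.

That version becomes false if equidimensionality is dropped. Example~\ref{lc.exmp} is a counterexample over $\C$ with $X$ log canonical. Example~\ref{charp.exmp} is a counterexample in every odd characteristic with $X$ smooth. We leave the following intermediate case open.
\end{comment}

\begin{ques}
Does Theorem~\ref{main.thm} hold if $\eta$ is only a numerical section?
\end{ques}

\begin{say}[Previous work]\label{prev}
The closest work is \cite{k-tw}, from which we take the patching argument and the sums of local multisections (\ref{slice.lem}). The regularity results of \cite{k-ner} used there rely on projectivity; we replace them by (\ref{uniq.thm}).

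Studying sections and torsors through the exponential sequence goes back to Kodaira. See \cite{nak} for elliptic fibrations and \cite{efgms} for Abelian ones. The use of intersection cohomology in Section~\ref{oka.sec} is borrowed from the theory of normal functions \cite{bfnp}.

For Lagrangian fibrations, group actions generated by vertical vector fields are treated in \cite{ar, dcks}, and the relation between smooth sections and twists in \cite{ar, bkv, bai}. Sums of multisections in K\"ahler families are used in \cite{ckv}.
\end{say}

\section{Examples}

The fiber dimension can jump even when $X$ and $Z$ are smooth.

\begin{exmp}
Let $S$ be a Del~Pezzo surface of degree $\geq 2$, $Z:=H^0(S,-K_S)$ and $X:=\{(x,f):f(x)=0\}\subset S\times Z$. Then $X$ is a vector bundle over $S$, $K_X\sim 0$, and $X\to Z$ is an elliptic fiber space whose fiber over $0$ is $S$. There is a class of degree 1 near this fiber iff $S$ is neither $\mathbb P^2$ nor $\mathbb P^1\times\mathbb P^1$.
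\end{exmp}

In the next two examples $d=1$, $\pi$ is projective, $K_X\sim 0$, and $\pi$ is smooth except over one point $z\in Z$, whose fiber has codimension 2 in $X$. Thus the assumptions \cite[38.1--6]{k-tw} hold. There is a numerical section, but no rational section over any \'etale neighborhood of $z$. Hence no twist of any kind has a rational section.

\begin{exmp}[Log canonical singularities]\label{lc.exmp}
Let $C_1,E$ be non-isogenous elliptic curves with points $c\in C_1$, $e\in E$ of order 2. Set
$$
T:=(C_1\times E)/\langle(c,e)\rangle\to C:=C_1/\langle c\rangle.
$$
This $E$-torsor has no section, since a section would give a non-constant map $C_1\to E$. On the other hand, $H_1(E,\Z)$ is a direct summand of $H_1(T,\Z)$, so some $\eta_T\in H^2(T,\Z)$ has degree 1.

Let $L$ be a line bundle of degree 3 on $C$, and set
$$
Z':=\spec_C\textstyle\bigoplus_m L^m\otimes H^0(C,L^m)\to Z:=\spec\textstyle\bigoplus_m H^0(C,L^m)^{\otimes 2}.
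$$
Here $Z$ is a cone over $C\times C$ with vertex $z$, and $Z'\to Z$ contracts a copy of $C$ to $z$. Locally over $C$, $Z'$ is the product of $C$ with the cone over a plane cubic, so it is log canonical. Also $K_{Z'}\sim 0$, since $Z\setminus\{z\}$ is a $\mathbb G_m$-bundle over $C\times C$.

Take $X:=T\times_CZ'$, and let $\eta\in H^2(X,\Z)$ be the pull-back of $\eta_T$. Blowing up $z$ gives a resolution $\tilde Z\to Z'\to Z$ with exceptional divisor $C\times C$. A rational section near $z$ gives a rational map to $T$, over $C$, from a neighborhood of this divisor. It is a morphism since $T$ is an Abelian variety. Restricting it to $C\times\{\mbox{point}\}$ gives a section of $T\to C$, a contradiction.
\end{exmp}

\begin{exmp}[Positive characteristic]\label{charp.exmp}
Let $k$ be algebraically closed of characteristic $p\geq 3$. By \cite[Thm.2.1]{totaro} there is a smooth, rational, projective $k$-variety $F$ with an ample line bundle $H$ such that $\omega_F^{-1}\cong H^2$ and $H^1(F,H)\neq 0$. Set
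$$
\mathcal S_r:=\sym^r(H\oplus H),\quad Z':=\spec_F\textstyle\bigoplus_r\mathcal S_r,\quad Z:=\spec H^0(Z',\cO_{Z'}).
$$
Then $K_{Z'}\sim 0$, and $Z'\to Z$ contracts the zero section $F$ to a point $z$.

Let $m\geq 1$ be the largest integer with $H^1(F,\mathcal S_m)\neq 0$. Represent a nonzero class by a cocycle $\xi_{ij}$ on an affine cover of $F$. By maximality, $\xi_{ij}^p=f_i-f_j$ for sections $f_i$ of $\mathcal S_{pm}$. The equations $y_i^p=f_i$ and $y_i-y_j=\xi_{ij}$ define an $\alpha_p$-torsor $P\to Z'$, which is trivial over $F$. Embed $\alpha_p$ into a supersingular elliptic curve $E$ and set
$$
X:=(P\times E)/\alpha_p.
$$
This is an $E$-torsor over $Z'$, so $X$ is smooth and $K_X\sim 0$. It is finite over $Z'\times (E/\alpha_p)$, hence projective over $Z$.

The map $X\to E/\alpha_p$ has degree $p$ on the smooth fibers, and on the reduced fiber $F\times E$ over $z$ it factors through $E$. Thus $\eta(\Gamma):=\frac1p\deg(\Gamma\to E/\alpha_p)$ is a numerical section.

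Suppose that there is a rational section over an \'etale neighborhood of $z$. It is regular on the corresponding neighborhood of $F\subset Z'$, since $Z'$ is smooth. So $X$ is trivial over $F_m$, where $F_r:=\spec_F\bigoplus_{i\leq r}\mathcal S_i$. The $f_i$ vanish on $F_m$, so there $X$ is given by the cocycle $\xi_{ij}$, viewed as maps to $\alpha_p\subset E$. Thus $\xi_{ij}=u_i-u_j$ for maps $u_i$ from the charts of $F_m$ to $E$.

On $F_{m-1}$ the $u_i$ glue to $u:F_{m-1}\to E$. It is constant on $F$, so it factors through $\spec H^0(F_{m-1},\cO)$. The grading shows that $H^0(F_m,\cO)\to H^0(F_{m-1},\cO)$ is onto. As $E$ is smooth, $u$ extends to $F_m$. After subtracting this extension, the $u_i$ vanish on $F_{m-1}$, so they are sections of $\mathcal S_m\otimes\operatorname{Lie}E$. Since $\operatorname{Lie}\alpha_p=\operatorname{Lie}E$, this makes $\xi_{ij}$ a coboundary in $\mathcal S_m$, a contradiction.
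\end{exmp}

\section{Local models}

\begin{say}[Local set-up]\label{setup}
Over $Z^\circ$, $X$ is a torsor under the family of tori $A^\circ=V/\Lambda$, where $V$ is the bundle of translation-invariant vector fields on the fibers and $\Lambda_t=H_1(X_t,\Z)$. The quotient map is written as $\exp$. Rational sections are regular over $Z^\circ$, since $Z^\circ$ is smooth and the fibers are tori.

Fix $z\in Z$. Let $U$ be a small, connected, Stein neighborhood of $z$, and $U^\circ\subset U\cap Z^\circ$ a dense, Zariski open subset of $U$. Write $X^\circ:=\pi^{-1}(U^\circ)$. We shrink $U$ and $U^\circ$ freely. Shrinking $U^\circ$ induces a surjection on fundamental groups, hence an injection on $H^1(\ \cdot\ ,\Lambda)$. So, by (\ref{top.say}), it does not affect whether two sections are homotopic.

Assume (\ref{assum}.1). The transform $H$ on $X_U$ of an ample divisor on a projective model is big, hence ample, on general fibers. Thus $\pi_*\cO_X(3H)$ defines a projective model that agrees with $X$ over $U^\circ$. Chow's lemma \cite{hir} and resolution now give a resolution
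$$
p:Y\to X_U,\quad\mbox{projective over $U$ and an isomorphism over $U^\circ$.}
\eqno{(\ref{setup}.1)}
$$
Let $R$ be the analytic local ring of $Z$ at $z$ and $K$ its quotient field. By relative GAGA, $Y$ and the coherent sheaves near $Y_z$ come from a projective $R$-scheme. Its generic fiber $X_K$ is a torsor under an Abelian variety $A_K$, and $X_K(K)$ is the set of germs of meromorphic sections. In particular, the group operations preserve meromorphy.

In the algebraic case we choose $Y$ over an \'etale neighborhood. Then $X_K$ and $A_K$ are defined over the quotient field $K^h$ of the Henselization of $\cO_{z,Z}$.
\end{say}

\begin{say}[Direct images]\label{cited}
Let $\rho:Y\to U$ be a proper surjection from a connected K\"ahler manifold to a normal complex space, smooth over $U^\circ$. Let $N$ be a divisor such that $N\simq K_Y+B$, where $B$ has simple normal crossing support and coefficients in $[0,1)$. We use the following, locally on $U$.
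\begin{enumerate}
\item The sheaves $R^i\rho_*\cO_Y(N)$ are torsion free.
\item If $\rho=g\circ\rho'$ with $g$ a proper modification, then $R^jg_*R^i\rho'_*\cO_Y(N)=0$ for $j>0$.
\item $IC\bigl(R^i\rho_*\R|_{U^\circ}\bigr)[-i]$ is a direct summand of $R\rho_*\R_Y$. If $\rho$ is projective, this holds with $\Q$-coefficients. Here $IC(L)$ is normalized to equal $L$ on $U^\circ$.
\end{enumerate}
For (1--2), a cyclic cover reduces to $N=K_Y$. Then (1) is the torsion freeness theorem of \cite{k-hdi, tak}. Moreover $R\rho'_*\omega_Y$ is the direct sum of its shifted cohomology sheaves \cite{k-hdi, tak, fujisawa}. So the sheaf in (2) is a torsion summand of $R^{i+j}\rho_*\omega_Y$, hence zero.

Statement (3) is part of the decomposition theorem \cite{sai88, sai22}. It implies that $H^i(Y,\R)\to H^0(U^\circ,R^i\rho_*\R)$ is surjective.
\end{say}

\begin{lem}\label{cy.lem}
Assume (\ref{assum}.1). If $X$ is log terminal and $K_X$ is numerically $\pi$-trivial, then (\ref{assum}.2) holds.
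\end{lem}

Proof. Take $Y$ as in (\ref{setup}.1). By flattening \cite{hir}, there is a sequence of blow-ups $g:U'\to U$, with $U'$ smooth, such that the normalization $P$ of the main component of $Y\times_UU'$ is equidimensional over $U'$. Let $f:P\to U'$ and $h:P\to X_U$ be the projections.

Since the generic fiber has trivial canonical class, we can choose $K_X$ to be a vertical divisor. Let $D'$ be the largest $\Q$-divisor on $U'$ with $f^*D'\leq h^*K_X$. The difference $G:=h^*K_X-f^*D'$ is effective and numerically $f$-trivial. If $G\neq0$, then it dominates a prime divisor of $U'$, and it meets the general fiber over that divisor without containing it. This fiber is connected and projective, so $G$ is positive on some curve in it. That is impossible, so $h^*K_X=f^*D'$, and $D'$ is numerically $g$-trivial.

Choose $E\geq 0$ on $U'$ with $-E$ $g$-ample. For $0<\epsilon\ll1$ the divisor $-D'-\epsilon E$ is $g$-ample near $z$. Let $H\simq -D'-\epsilon E$ be general and effective, and set $\Theta:=f^*(H+\epsilon E)$. Write $h^*K_X=K_P+\Delta_P$. Then $(P,\Delta_P+\Theta)$ is sub-klt and $K_P+\Delta_P+\Theta\simq 0$. So $\Delta:=h_*\Theta$ works. \qed

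\begin{lem}\label{tf.lem}
Assume (\ref{assum}.2) and that $X_U$ has a K\"ahler resolution. Then $R^i\rho_*\cO_Y=R^i\pi_*\cO_X$ is torsion free for every resolution $Y$ of $X_U$.
\end{lem}

Proof. The equality holds since klt singularities are rational. For torsion freeness, take a K\"ahler log resolution and write
$$
K_Y+B=p^*(K_X+\Delta)+N,
\eqno{(\ref{tf.lem}.1)}
$$
with $B$ as in (\ref{cited}), and $N$ integral, effective and $p$-exceptional. Then $p_*\cO_Y(N)=\cO_X$, and $R^jp_*\cO_Y(N)=0$ for $j>0$ by (\ref{cited}.1) applied to $p$. Hence $R^i\pi_*\cO_X=R^i\rho_*\cO_Y(N)$, and we use (\ref{cited}.1) again. \qed

\medskip
Note that $\Delta$ is vertical, since general fibers have trivial canonical class. We always shrink $U^\circ$ so that $\Delta$, $B$ and $N$ lie over its complement.

\section{Continuous sections}

\begin{say}[Torus bundles]\label{top.say}
Let $M$ be a manifold, $\Lambda$ a local system of oriented lattices of rank $2d$ on $M$, and $f:T\to M$ a torsor under $A:=\Lambda_\R/\Lambda$.

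The sheaf of continuous sections of $\Lambda_\R$ is fine. So the exponential sequence gives a bijection $a\mapsto c(a)$ from homotopy classes of continuous sections of $A$ to $H^1(M,\Lambda)$. We have $c(a)=0$ iff $a=\exp v$ for a continuous section $v$ of $\Lambda_\R$.

By Poincar\'e duality, $R^{2d-1}f_*\Z\cong\Lambda$. Thus the Leray spectral sequence assigns to every $\xi\in H^{2d}(T,\Z)$ of degree 0 a class $e(\xi)\in H^1(M,\Lambda)$. Both $c$ and $e$ are additive and commute with base change.

Let $W$ be a $\Z$-linear combination of submanifolds of $T$ that are finite covering spaces of $M$. It has a class $[W]\in H^{2d}(T,\Z)$. Its fiberwise sum $\Sigma W$ is a section of $A$ if $\deg W=0$, and a section of $T$ if $\deg W=1$.

\smallskip
{\it Claim \ref{top.say}.1.} If $\deg W=0$, then $e([W])=c(\Sigma W)$.
\smallskip

Proof. Over a small open set $M_i$, choose a section $o$ and write $W=\sum n_k\sigma_k$ with sections $\sigma_k=o+\exp v_k$. Then $W$ is the boundary of the family of 1-chains $\sum n_k\{o+\exp(uv_k):0\leq u\leq1\}$, and $w_i:=\sum n_kv_k$ is a logarithm of $\Sigma W$. Over $M_i\cap M_j$, the two families differ by a family of 1-cycles. The homology classes of these cycles form a cocycle representing $e([W])$. Integrating invariant 1-forms shows that this cocycle is $w_j-w_i$, which represents $c(\Sigma W)$. (This fixes the sign in $R^{2d-1}f_*\Z\cong\Lambda$.) \qed

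\smallskip
A continuous section $\sigma$ {\it represents} a class $\eta\in H^{2d}(T,\Z)$ of degree 1 if
$$
e\bigl(\eta-[\sigma]\bigr)=0.
$$
Applying (\ref{top.say}.1) to $W-\Sigma W$, we see that $\Sigma W$ represents $[W]$ whenever $\deg W=1$.

\smallskip
{\it Claim \ref{top.say}.2.} The sections representing $\eta$ form exactly one homotopy class.
\smallskip

Proof. Suppose first that there is some section $\sigma_0$. By (\ref{top.say}.1), $\sigma_0+a$ represents $\eta$ iff $c(a)=e(\eta-[\sigma_0])$, and we are done.

It remains to find a section. The pull-back of the bundle to $T$ has the diagonal section. So the pull-back of $\eta$ is represented by a section, that is, by a map $h:T\to T$ over $M$. Over a fiber $T_m$, the pulled-back bundle is $T_m\times T_m$, and constant sections represent the pulled-back class. By uniqueness, $h|_{T_m}$ is null-homotopic. Lift it to the universal cover of $T_m$, which is an affine space, and take its average for the Haar measure. The image of this average in $T_m$ is independent of the lift and continuous in $m$. \qed
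\end{say}

Next we place the sections constructed in \cite[29]{k-tw} in this picture.

\begin{lem}\label{slice.lem}
Let $(0,S)$ be a normal germ and $P\to S$ a proper morphism, with $P$ irreducible and $P_0$ of pure dimension $d$. Assume that, over a dense, Zariski open $S^\circ\subset S$, it is a smooth family of $d$-dimensional complex tori. Then every $\eta\in H^{2d}(P,\Z)$ of degree 1 is represented, near $0$ and after shrinking $S^\circ$, by $\Sigma W$, where $W$ is a $\Z$-linear combination of analytic multisections.
\end{lem}

Proof. Let $F_i$ be the irreducible components of $P_0$. At a general point of $F_i$, choose functions $g_1,\dots,g_d$ on $P$ that restrict to coordinates on $F_i$. After shrinking $S$, their common zero locus $W_i$ is finite over $S$, and closed in $P$. Pulling back the generator of $H^{2d}(\C^d,\C^d\setminus\{0\},\Z)$ gives $w_i\in H^{2d}(P,\Z)$, which restricts to the class of the cycle $W_i$ over $S^\circ$.

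The restrictions of the $w_i$ form the basis of $H^{2d}(P_0,\Z)$ dual to the $[F_i]$. So $\eta=\sum\eta(F_i)w_i$ near $P_0$. We take $W:=\sum\eta(F_i)W_i$. One can equally use several such multisections through each $F_i$, with coefficients that add up to $\eta(F_i)$. \qed

\section{Vertical vector fields}\label{vf.sec}

\begin{say}[Hodge norm]\label{norm.say}
Let $\rho:Y\to U$ be a proper morphism from a manifold with a K\"ahler form $\kappa$ to a normal space. Assume that $Y^\circ\to U^\circ$ is a torsor under a family of complex tori $V/\Lambda$.

For a form $\alpha$ on $Y^\circ$, let $\av{\alpha}_t$ be the average of $\alpha|_{Y_t}$ over all translations. If $\alpha|_{Y_t}$ is closed (or $\bar\partial$-closed), this is the invariant form in its cohomology class.

A holomorphic section $v$ of $V$ is a vertical vector field on $Y^\circ$. Let $\|v\|^2(t)$ be the average of $|v|^2_\kappa:=|\kappa(v,\bar v)|$ over $Y_t$, for the Haar measure. Contraction with $\kappa$ gives a holomorphic isomorphism $\lambda:V\cong R^1\rho_*\cO_Y|_{U^\circ}$, with $\lambda(v)_t=\iota_v\av{\kappa}_t$.
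\end{say}

\begin{lem}\label{bdd.lem}
For a holomorphic section $v$ of $V$ over $U^\circ$, each of the following implies the next.
\begin{enumerate}
\item Translation by $\exp v$ is a bimeromorphic self-map of $Y$.
\item Locally on $U$, $\lambda(v)$ extends to a section of $R^1\rho_*\cO_Y$.
\item $\|v\|$ is bounded near every point of $U$.
\end{enumerate}
\end{lem}

Proof. Assume (1). Let $\tilde Y$ be a projective resolution of the graph that does not change $Y^\circ$, with projections $p_1,p_2:\tilde Y\to Y$. It is K\"ahler after shrinking $U$. Set $\theta:=p_2^*\kappa-p_1^*\kappa$. Let $\phi_u$ be translation by $\exp(uv)$ on $Y^\circ$. By Cartan's formula,
$$
\theta|_{Y^\circ}=d\beta,\quad\mbox{where}\quad \beta:=\int_0^1\phi_u^*\bigl(\iota_{v+\bar v}\kappa\bigr)\,du.
$$
Averaging is unaffected by translations, so $\av{\beta}=\iota_{v+\bar v}\av{\kappa}$.

The kernel of $H^2(\tilde Y,\R)\to H^2(Y^\circ,\R)$ is spanned by the divisors in $\tilde Y\setminus Y^\circ$. Thus $\theta=\theta_0+d\alpha$, where $\alpha$ is a smooth, real 1-form on $\tilde Y$, and $\theta_0$ is a real linear combination of curvature forms of such divisors. On $Y^\circ$ we have $\theta_0=dd^cf$ for a smooth function $f$.

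Therefore $\beta-\alpha-d^cf$ is closed on $Y^\circ$, and it defines a section of $R^1\rho_*\R$ over $U^\circ$. By (\ref{cited}.3), this section comes from a closed 1-form on $\tilde Y$, which we add to $\alpha$. Since $\av{d^cf}=0$, we now have $\av{\alpha}=\av{\beta}$.

As $d\alpha$ has type $(1,1)$, the form $\alpha^{0,1}$ is $\bar\partial$-closed. Its class in $H^1(\tilde Y,\cO)=H^1(Y,\cO)$ extends $\lambda(v)$. This proves (2).

Assume (2), and represent the extension by a smooth $(0,1)$-form $\alpha$ near a fiber of $\rho$. There $|\alpha|_\kappa\leq C$ for some $C$. Cauchy--Schwarz gives
$$
\|v\|^2=\bigl|\av{\kappa}(v,\bar v)\bigr|=\bigl|\av{\alpha}(\bar v)\bigr|\leq C\|v\|,
$$
which proves (3). \qed

\medskip
For the rest of the section, assume (\ref{assum}.2), and let $p:Y\to X_U$ be a K\"ahler resolution that is an isomorphism over $U^\circ$.

\begin{lem}\label{l2.lem}
If $\|v\|$ is bounded near every point of $U$, then $v$ extends to a vertical vector field on $X_U$.
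\end{lem}

Proof. We may assume that $\|v\|$ is bounded. Let $\Omega$ be a generator of the sheaf $\cO_{X_U}\bigl(m(K_X+\Delta)\bigr)$ for some $m>0$, and let $\mu:=|\Omega|^{2/m}$ be the corresponding volume form on $X^\circ$. Since $(X_U,\Delta)$ is klt, $\mu$ has finite mass after shrinking $U$.

On a smooth fiber, $\Omega$ is a holomorphic section of a trivial line bundle, hence translation invariant. So the conditional measures of $\mu$ on the fibers are the Haar measures. Therefore
$$
\int_{X^\circ}|v|_\kappa^2\,d\mu=\int_{U^\circ}\|v\|^2\,d(\pi_*\mu)<\infty.
$$
Let $X^*\subset X_U$ be the open set over which $p$ is an isomorphism. There $\kappa$ is a smooth metric. Since $\Delta\geq 0$, the form $\Omega$ has no zeros on $X^*$, so $\mu$ is locally bounded from below by a smooth volume form. Thus the coefficients of $v$ are locally $L^2$ on $X^*$, hence they extend holomorphically. Finally, $X$ is normal and $X_U\setminus X^*$ has codimension $\geq 2$, so $v$ extends to $X_U$. \qed

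\begin{thm}\label{uniq.thm}
Let $\tau$ be a bimeromorphic self-map of $X_U$, given over $U^\circ$ by translation by a holomorphic section $a$ of $A^\circ$. If $c(a)=0$, then $\tau$ is a flow-automorphism.
\end{thm}

Proof. Write $a=\exp v$. Then $v$ is holomorphic, since $\exp$ is a local isomorphism. By (\ref{bdd.lem}) and (\ref{l2.lem}), $v$ is a vertical vector field on $X_U$. Its time 1 map is $\tau$. \qed

\section{Homotopy principle}\label{oka.sec}

\begin{say}[Proof of Theorem~\ref{oka.thm}]\label{oka.pf}
Restricting a rational section to a disc gives (1) $\Rightarrow$ (2).

Assume (2). Fix $z$ and use the notation of (\ref{setup}). Choose a closed point $W$ of $X_K$, and an isogeny $\psi:\hat A_K\to A_K$, where $\hat A_K:=\mathbf{Pic}^\circ(X_K)$. Then
$$
q:X_K\to A_K,\qquad q(x):=\textstyle\sum_{w\in W(\bar K)}(x-w)
$$
is finite and \'etale. After shrinking, $q$ and $\psi$ extend to finite covering maps over $U^\circ$. The lattice of $\hat A^\circ$ is $\hat\Lambda:=R^1\pi_*\Z|_{U^\circ}$, and $\psi$ identifies $\hat\Lambda_\Q$ with $\Lambda_\Q$. Set $b:=q\circ\sigma$.

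\smallskip
{\it Claim \ref{oka.pf}.1.} The class $c(b)\in H^1(U^\circ,\Lambda_\Q)$ comes from $\mathbb H^1\bigl(U,IC(\Lambda_\Q)\bigr)$.
\smallskip

Proof. Stratify $U$ with open stratum $U^\circ$, and let $U^*$ be the union of the strata of codimension $\leq1$. As $U$ is normal, we may assume that $U^*$ is smooth and that $U^*\setminus U^\circ$ is a smooth divisor. Let $j:U^\circ\to U^*$ be the inclusion. In Deligne's construction of $IC(\Lambda_\Q)$, the restriction to $U^*$ is $j_*\Lambda_\Q$, and the later truncations only affect degrees $\geq 2$. Thus
$$
\mathbb H^1\bigl(U,IC(\Lambda_\Q)\bigr)=H^1(U^*,j_*\Lambda_\Q)
=\ker\bigl[H^1(U^\circ,\Lambda_\Q)\to H^0(U^*,R^1j_*\Lambda_\Q)\bigr].
$$
So it is enough to show that $c(\gamma^*b)$ is torsion for every small disc $\gamma$ transversal to $U^*\setminus U^\circ$.

By (2), $\gamma^*b$ is homotopic to a meromorphic section, that is, to a point of an Abelian variety over $\C\{t\}[1/t]$. A positive multiple of this point lies in the identity component of the N\'eron model \cite{blr}. The exponential map of the identity component is a surjective local isomorphism. So that multiple has a logarithm near $0$, and its class is $0$. \qed

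\smallskip
{\it Claim \ref{oka.pf}.2.} There are $a\in A_K(K)$ and $n>0$ such that $c(a)=n\,c(b)$ in $H^1(U^\circ,\Lambda)$, after shrinking.
\smallskip

Proof. Use $\psi$ to view $c(b)$ as a class $\hat c\in H^1(U^\circ,\hat\Lambda_\Q)$. By (\ref{cited}.3), $IC(\hat\Lambda_\Q)[-1]$ is a summand of $R\rho_*\Q_Y$. So (\ref{oka.pf}.1) gives a class $\alpha\in H^2(Y,\Q)$ that vanishes on the fibers over $U^\circ$, and whose Leray component in $H^1(U^\circ,\hat\Lambda_\Q)$ is $\hat c$. Near $Y_z$, some multiple $n\alpha$ is integral. Consider the exact sequence
$$
R^1\rho_*\cO_Y^*\to R^2\rho_*\Z_Y\to R^2\rho_*\cO_Y.
$$
The image of $n\alpha$ in the last sheaf vanishes over $U^\circ$. By (\ref{tf.lem}) it vanishes everywhere. Thus $n\alpha=c_1(L)$ for a line bundle $L$ near $Y_z$.

This $L$ defines a point $\nu\in\hat A_K(K)$. Comparing the exponential sequences of $X^\circ$ and of $\hat A^\circ=R^1\pi_*\cO/\hat\Lambda$ shows that $c(\nu)$ is, up to sign, the Leray component of $c_1(L)$. So $a:=\pm\psi(\nu)$ satisfies $c(a)=n\,c(b)$ with $\Q$-coefficients. The kernel of $H^1(U^\circ,\Lambda)\to H^1(U^\circ,\Lambda_\Q)$ is torsion, so a further multiple works integrally. \qed

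\smallskip
By (\ref{oka.pf}.2), $(nq)\circ\sigma$ is homotopic to $a$. Lift the homotopy along the covering map $nq:X^\circ\to A^\circ$. We get a section $s$, homotopic to $\sigma$, such that $(nq)\circ s=a$. Its image is a connected component of $(nq)^{-1}\bigl(a(U^\circ)\bigr)$. Hence $s$ is holomorphic, and the closure of its image is analytic. So $s$ is meromorphic, which settles the analytic case.

In the algebraic case, choose $W$ and $\psi$ over $K^h$. By Artin approximation \cite[3.5]{artin}, there is an algebraic line bundle on $Y$, over an \'etale neighborhood of $z$, with the same restriction to $Y_z$ as $L$. It has the same Chern class near $Y_z$, so we can use it in place of $L$. Then $a$ is defined over $K^h$, and $s$ is a $K$-point of the finite $K^h$-scheme $(nq)^{-1}(a)$. By Artin approximation again, $K^h$ is algebraically closed in $K$. Thus $s$ is defined over $K^h$. \qed
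\end{say}

\section{Main theorem}\label{main.sec}

\begin{defn}\label{rep.defn}
Let $\eta\in H^0(Z,R^{2d}\rho_*\Z_Y)$ have degree 1. Near $z\in Z$ it comes from a class in $H^{2d}(Y_U,\Z)$. Let $\eta^\circ\in H^{2d}(X^\circ,\Z)$ be the push-forward of that class. A rational section {\it represents $\eta$ at $z$} if it represents $\eta^\circ$ over $U^\circ$, for all small enough $U$.

We can move $\eta$ to another resolution, by pulling back to a common one and pushing forward. This does not change $\eta^\circ$. So we may use whichever resolution is convenient.
\end{defn}

\begin{prop}\label{exist.prop}
Under Assumption~\ref{assum}, every germ $\eta\in(R^{2d}\rho_*\Z_Y)_z$ of degree 1 is represented at $z$ by a rational section.
\end{prop}

Proof. Take $Y$ as in (\ref{setup}.1). By (\ref{top.say}.2), $\eta^\circ$ is represented by a continuous section $\sigma$. We check (\ref{oka.thm}.2). Given $\gamma$, let $P$ be the closure of $X^\circ\times_U\D^*$ in $Y\times_U\D$. It is projective and equidimensional over $\D$, and $\eta$ pulls back to it. By (\ref{slice.lem}), the pull-back is represented by a meromorphic section. This is homotopic to $\gamma^*\sigma$ by (\ref{top.say}.2). \qed

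\medskip
Corollary~\ref{prim.cor} follows. Indeed, the fiber class is primitive iff there is a germ $\eta$ of degree 1, and the closure in $Y$ of a rational section gives such a germ.

\begin{say}[Proof of Theorem~\ref{main.v2}]\label{main.pf}
{\ }

(\ref{main.pf}.1) {\it Construction.} For each $z$, (\ref{exist.prop}) gives a neighborhood $U_i\to Z$ and a rational section $s_i$ that represents $\eta$ at a point over $z$. We shrink $U_i$ so that $s_i$ represents $\eta$ at every point of $U_i$. In the analytic case this is clearly possible.

In the algebraic case, let $j:U_i^\circ\to U_i$ be the inclusion of the preimage of $Z^\circ$. The germs of $e(\eta^\circ-[s_i])$ form a section of the algebraically constructible sheaf $R^1j_*\Lambda$. Its support is Euclidean closed and constructible, hence Zariski closed. We remove this support from $U_i$.

Over $U_{ij}:=U_i\times_ZU_j$, let $\phi_{ij}$ be the birational map given by translation by $s_j-s_i$. By (\ref{top.say}.2), $c(s_j-s_i)=0$ near every point of $U_{ij}$. By (\ref{uniq.thm}), $\phi_{ij}$ is a flow-automorphism. In the algebraic case it is birational and biholomorphic, hence an algebraic isomorphism. The cocycle condition holds on general fibers, hence everywhere. The $X_{U_i}$ therefore glue to a flow-twist $\T_\eta(X/Z)$, and the $s_i$ glue to $s_\eta$.

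Over $Z^\circ$, this twist is $A^\circ$ with its zero section. By (\ref{uniq.thm}), it is the unique extension of $A^\circ$ with the following property:

\smallskip
{\it If a rational section $s$ represents $\eta$ at $z$, then $a\mapsto s+a$ extends to an isomorphism from $\T_\eta(X/Z)$ to $X$ over a neighborhood of $z$.}
\smallskip

Thus it does not depend on any choices. Assumption~\ref{assum} and the property of representing $\eta$ are preserved by smooth base change. Hence so is the construction.

(\ref{main.pf}.2) {\it The converse.} By (\ref{rep.defn}), we may take $Y$ to be the functorial resolution \cite{bm, wlo}, which commutes with smooth morphisms and with analytification. For a flow $\C\times X_U\to X_U$, both the action and the projection are smooth. So the flow lifts to $Y_U$. Hence flow-automorphisms lift to $Y$, and they act trivially on $R^{2d}\rho_*\Z_Y$.

A flow-twist with a rational section is given by flow-automorphisms $\phi_{ij}$ and rational sections $s_i$ with $s_j=\phi_{ij}\circ s_i$. The closure of the image of $s_i$ in the manifold $Y_{U_i}$ has a class in $H^{2d}(Y_{U_i},\Z)$. By the above, these classes glue to some $\eta\in H^0(Z,R^{2d}\rho_*\Z_Y)$ of degree 1. The $s_i$ represent $\eta$, so the twist is the one built in (\ref{main.pf}.1).

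(\ref{main.pf}.3) {\it Comparing the automorphisms.} This is local on $Z$. The time 1 map of a flow $\{\phi_u\}$ lies in the identity component of the automorphism group of every fiber. Each $\phi_u$ is translation by some $a_u\in A_K(K)$, and $a_1=n\,a_{1/n}$ for every $n$. So $a_1$ maps to $0$ in the component groups of the N\'eron model, which are finite. These groups can be computed over $R$, since passing to the analytic local ring has ramification index 1 \cite[7.2]{blr}. Thus $\phi_1$ is a translation-automorphism.

Conversely, let $\phi$ be a translation-automorphism, given by $a\in A_K(K)$, and let $\eta\in H^{2d}(X_U,\Z)$ have degree 1. Since $\phi$ acts trivially on $H^{2d}(X_z,\Z)$, we have $\phi^*\eta=\eta$ after shrinking $U$. If $\sigma$ represents $\eta$ over $U^\circ$, then $\sigma-a$ represents $\phi^*\eta$. So $c(a)=0$ by (\ref{top.say}.2), and (\ref{uniq.thm}) applies. \qed
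\end{say}

\begin{say}[Proof of Theorem~\ref{main.thm}]
By (\ref{cy.lem}), Theorem~\ref{main.v2} applies to the pull-back of $\eta$ to a resolution. The resulting twist is a translation-twist by (\ref{main.v2}.3).

If $\pi$ is equidimensional and locally projective, then the twist of \cite{k-tw} is glued as in (\ref{main.pf}.1), using the sections $\Sigma W$ from the proof of (\ref{slice.lem}). These represent $\eta$, so the two twists agree. \qed
\end{say}

\section{K\"ahler families of tori}

In the analytic case, the general fibers need not be algebraic.

\begin{thm}\label{kahler.thm}
Let $\pi:X\to Z$ be a proper surjection with connected fibers between normal, irreducible complex spaces, whose general fibers are complex tori of dimension $d$. Assume (\ref{assum}.2), and that $X$ is K\"ahler locally over $Z$. Then (\ref{main.v2}.1--2) hold.
\end{thm}

Proof. Locally over $Z$, there is a K\"ahler resolution $Y_0\to X_U$ that is an isomorphism over $U^\circ$. So (\ref{tf.lem}) and Section~\ref{vf.sec} apply. Beyond these, (\ref{main.pf}.1--2) used projectivity only for the meromorphy of the group operations, and for (\ref{exist.prop}). We supply both.

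(\ref{kahler.thm}.1) {\it Group operations.} By \cite{fujiki}, the irreducible components of the relative Douady space of a proper K\"ahler morphism are proper over the base, locally on the base. Apply this to $X_U\times_UX_U$. Let $\bar A$ be the component that contains the graphs of the translations, and $\Gamma\to\bar A$ the universal family. The image of $\Gamma\times_{\bar A}\Gamma$ in the fourfold fiber product of $X_U$ is analytic. Over $U^\circ$ it is the graph of $(x,y,w)\mapsto w+(y-x)$. So this operation is meromorphic.

In particular, translation by the difference of two meromorphic sections is bimeromorphic. The sections $\Sigma W$ of (\ref{slice.lem}) are also meromorphic, as we see by splitting $W$ after a finite base change.

(\ref{kahler.thm}.2) {\it Existence in codimension 1.} Let $\eta\in H^{2d}(Y_0,\Z)$ have degree 1, and let $\sigma$ represent it over $U^\circ$. Choose a projective modification $g:U'\to U$, with $U'$ smooth, such that the main component $P$ of $Y_0\times_UU'$ is equidimensional over $U'$. Let $Y$ be a K\"ahler log resolution of $(X_U,\Delta)$ that dominates $P$, with $\rho':Y\to U'$. We may assume that nothing is changed over $U^\circ$.

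With $N$ as in (\ref{tf.lem}.1), set $\mathcal R:=R^1\rho'_*\cO_Y(N)$. By (\ref{cited}.1--2), and since $U$ is Stein, $\mathcal R$ is torsion free and $H^1(U',\mathcal R)=0$.

Apply (\ref{slice.lem}) to $P$. We get an open cover $\{U'_i\}$ of $U'$ and meromorphic sections $s_i=\sigma+\exp u_i$, with $u_i$ continuous on $U_i'\cap U^\circ$. The differences $v_{ij}:=u_j-u_i$ are holomorphic. By (\ref{bdd.lem}) applied to $\rho'$, the $\lambda(v_{ij})$ extend to a cocycle with values in $\mathcal R$. Thus $v_{ij}=v_j-v_i$, where $\lambda(v_i)$ extends to a section of $\mathcal R$ over $U'_i$.

The sections $s_i-\exp v_i=\sigma+\exp(u_i-v_i)$ glue to a holomorphic section $s$ over $U^\circ$. It is homotopic to $\sigma$, since the $u_i-v_i$ also glue.

Let $U^*\subset U$ be the set over which $g$ is an isomorphism. Its complement has codimension $\geq 2$. Over $U^*$ we have $\mathcal R=R^1\rho_*\cO_Y$, by the proof of (\ref{tf.lem}). So there the $v_i$ are vertical vector fields on $X$, by (\ref{bdd.lem}) and (\ref{l2.lem}). Thus $s$ is meromorphic over $U^*$.

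(\ref{kahler.thm}.3) {\it Extension.} We use the theorem of Siu and Ivashkovich \cite{siu, iva}: a meromorphic map from the complement of an analytic set of codimension $\geq2$ in a ball, to a holomorphically convex K\"ahler manifold, extends meromorphically to the ball.

Choose a neighborhood $U_1\Subset U$ of $z$ with a finite surjection $h:U_1\to\mathbb B$ to a ball, say of degree $k$. Then $x\mapsto\sum_{h(t)=x}[s(t)]$ is a meromorphic map from $\mathbb B\setminus h(U_1\setminus U^*)$ to the symmetric power $\sym^kY$. Its image is not contained in the singular locus.

The space $\sym^kY$ is K\"ahler \cite{var}, and it is proper over the Stein space $\sym^kU$. After shrinking $U$ slightly, it therefore has a holomorphically convex K\"ahler resolution. So our map extends meromorphically to $\mathbb B$. The corresponding 0-cycles sweep out an analytic subset of $Y_{U_1}$ that has the closure of the image of $s$ as an irreducible component. Thus $s$ is meromorphic near $z$, and it represents $\eta$. \qed

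\end{document}
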